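\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\pL}{\mathcal{L}}
\newcommand{\pA}{\mathcal{A}}
\newcommand{\ind}{\mathbf{1}}

\title[Averaging over the freezing point]{Non-symmetric L\'evy-type operators
by averaging over the freezing point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Minecki and Szczypkowski that the
equation $\partial_tu=\pL u$, for a non-symmetric L\'evy-type operator $\pL$
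with H\"older coefficients, has exactly one weak fundamental solution. We average
the semigroups with frozen coefficients over the freezing point. By the product
rule, the average solves the equation up to an error whose operator norm is
integrable in time, and semigroup theory does the rest. No parametrix series and
no off-diagonal heat kernel estimates are used. The same argument gives the
properties of the semigroup. Combined with the maximum principle, it also gives
their pointwise bound, in a sharper form and under weaker assumptions.
\end{abstract}

\maketitle

\noindent{\bf Mathematics Subject Classification}: 60J35, 47G20, 47D06.

\noindent{\bf Keywords and phrases}: L\'evy-type operator, weak fundamental
solution, Feller semigroup, core, frozen coefficients, maximum principle.

\section{Introduction}

A L\'evy-type operator without diffusion describes a particle whose drift and
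jump intensity depend on its position. The operators of this paper have the form
\begin{equation}\label{eq:L}
\pL f(x)=b(x)\cdot\nabla f(x)+\int_\Rd\big(f(x+z)-f(x)
-\ind_{|z|<1}\,z\cdot\nabla f(x)\big)\kappa(x,z)J(z)\,dz .
\end{equation}
Replacing $b(x)$ and $\kappa(x,z)$ by $b(w)$ and $\kappa(w,z)$, for a fixed
$w\in\Rd$, gives the generator $\pL^w$ of a L\'evy process. We denote its
convolution semigroup by $P^w_t$.

If the coefficients are only H\"older continuous, it is far from obvious that
$\pL$ itself determines a semigroup. Asymmetry in $z$ adds to the difficulty,
because the jumps then create a drift which depends on the scale and may dominate
the rest of the operator. For a large class of such operators, Minecki and
Szczypkowski \cite{MS} proved uniqueness and existence of the weak fundamental
solution, described its semigroup, and estimated its density. They freeze the
coefficients at the endpoint $y$ of the transition. Since $y$ is also the variable
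of integration, even a bound in the supremum norm then calls for pointwise
estimates of the frozen heat kernels and their derivatives, which come from
\cite{GS19,GS21}. The resulting series is identified by means of approximate
solutions and is then differentiated term by term.

We make the freezing point a separate variable and average over it:
\begin{equation}\label{eq:S}
S_tf(x):=\int_\Rd\varphi_{R_t}(x-w)\,P_t^wf(x)\,dw .
\end{equation}
Here $\varphi_{R_t}$ is a mollifier whose radius bounds, up to a constant, the
distance covered by the drift in time $t$. The operator $S_t$ is Markovian, and
$S_tf$ is smooth. The one substantial estimate, Lemma~\ref{lem:error}, says that
the norm of $(\pL-\partial_t)S_t$ is integrable at $t=0$. It uses only the product
rule and bounds for $P^w_t$ in the supremum norm. The Hille--Yosida--Ray theorem
then shows that the closure of $(\pL,C_c^\infty)$ generates a semigroup $P_t$,
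which gives uniqueness and existence. As $\|P_t-S_t\|\to0$, the semigroup
inherits a density and the strong Feller property from $S_t$. Apart from basic
facts on L\'evy processes, we quote only two textbook theorems on semigroups,
stated in Section~\ref{sec:gen}.

We turn to earlier work. The parametrix approach to \eqref{eq:L} was developed,
among others, by Chen and Zhang \cite{CZ}, Grzywny and Szczypkowski \cite{GS19},
and Szczypkowski \cite{Sz}. For stable jumps and a dominating drift see Kulik
\cite{Ku} and Menozzi and Zhang \cite{MZ}. For stable jumps there is also a route
through Schauder estimates, see Ling and Zhao \cite{LZ} and Li and Zhao
\cite{LiZ}. At order one \cite{LZ} needs a cancellation condition, which
\cite{MS} avoids.

Closest to our method are two papers that freeze at the endpoint. Bass and Perkins
\cite{BP} use a mixture of frozen semigroups and replace the series by a single
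bound on the Laplace transform of the error. We borrow that step. Knopova, Kulik
and Schilling \cite{KKS} measure the error in the operator norm, as does
\cite{MS}. Formula \eqref{eq:S} is a time-dependent version of the classical
gluing of frozen problems by a partition of unity, and is akin to the
mollification of the drift in \cite{Ku,KKS}. The gradient bound for $P^w_t$ is
proved as in Schilling, Sztonyk and Wang \cite{SSW}. Densities were obtained from
a short-time comparison with a frozen process by Debussche and Fournier
\cite{DF}. In the pointwise estimate we touch the solution by a barrier, in the
spirit of Imbert, Mouhot and Silvestre \cite{IMS}, and we bound long jumps by the
supremum of the jump kernel, as do Barlow, Grigor'yan and Kumagai \cite{BGK}.

Section~\ref{sec:main} contains the assumptions and the theorems.
Section~\ref{sec:gen} is abstract and turns an approximate solution into a
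semigroup. Section~\ref{sec:proofs} applies it to \eqref{eq:S}. The pointwise
estimate comes last and is not needed for the other results. Two elementary lemmas
are proved in the appendices.

\subsection*{General notation}
The spaces $B_b$, $C_b$, $C_0$ consist of the bounded Borel functions on $\Rd$,
the bounded continuous ones, and the continuous ones vanishing at infinity. In
$C_b^k$ and $C_0^k$ the same is required of all derivatives up to order $k$. We
write $\|\cdot\|$ for the supremum norm and the associated operator norm, and
$\|\cdot\|_1$ for the norm of $L^1(\Rd)$. We fix a probability density
$\varphi\in C_c^\infty(B(0,1))$ and a function $\chi\in C_c^\infty$ with
$\ind_{B(0,1)}\le\chi\le\ind_{B(0,2)}$, and put
$\varphi_\rho=\rho^{-d}\varphi(\cdot/\rho)$ and $\chi_\rho=\chi(\cdot/\rho)$.
Positive constants $c,C$ may change from line to line, and $f\asymp g$ means
$cg\le f\le Cg$.

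\section{Setting and main results}\label{sec:main}

\subsection{Setting and assumptions}
Let $\nu\colon[0,\infty)\to[0,\infty]$ be non-increasing, with
$0<\int_\Rd(1\wedge|z|^2)\nu(|z|)\,dz<\infty$, and let $b,\kappa,J$ be Borel
functions. For $r>0$ put
\begin{gather*}
h(r)=\int_\Rd\Big(1\wedge\frac{|z|^2}{r^2}\Big)\nu(|z|)\,dz,\qquad
K(r)=r^{-2}\int_{|z|<r}|z|^2\nu(|z|)\,dz,\\
b_r^x=b(x)+\int_\Rd z\,(\ind_{|z|<r}-\ind_{|z|<1})\,\kappa(x,z)J(z)\,dz .
\end{gather*}
The following conditions are those of \cite{MS}. In them $\alpha_h\in(0,2]$,
$C_h,c_J,c_\kappa\ge1$, $N_0\in\mathbb N$ and
$\epsilon_\kappa,\sigma,\epsilon_j,s_j\in(0,1]$ are fixed, while $x,y,z\in\Rd$
and $\lambda,r\in(0,1]$ are arbitrary:
\begin{gather}
h(r)\le C_h\lambda^{\alpha_h}h(\lambda r),\label{a:scal}\\
c_J^{-1}\nu(|z|)\le J(z)\le c_J\nu(|z|),\qquad
c_\kappa^{-1}\le\kappa(x,z)\le c_\kappa,\label{a:comp}\\
|\kappa(x,z)-\kappa(y,z)|\le c_\kappa|x-y|^{\epsilon_\kappa},\label{a:kappa}\\
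|b^x_r|\le c_\kappa r^\sigma h(r),\label{a:b}\\
|b^x_r-b^y_r|\le c_\kappa\sum_{j=1}^{N_0}|x-y|^{\epsilon_j}r^{s_j}h(r)
\qquad\text{if }|x-y|\le1.\label{a:bH}
\end{gather}
Outside Section~\ref{sec:gen} our standing assumption is
\begin{itemize}
\item[$(\mathbf B)$] \eqref{a:scal}--\eqref{a:bH} hold, and
$\sigma\epsilon_j+s_j>1$ for $j=1,\dots,N_0$.
\end{itemize}

\begin{remark}
The results of \cite{MS} are stated under either of two assumptions,
$(\mathbf A)$ and $(\mathbf A^*)$. Both contain \eqref{a:scal}--\eqref{a:bH} and
$\alpha_h\wedge(\sigma\epsilon_j)+s_j>1$ for all $j$. The first adds
$\alpha_h+\sigma>1$, and the second a global form of \eqref{a:bH}. So each of
them implies $(\mathbf B)$.
\end{remark}

Fix $\delta>0$ such that $\delta\le\sigma\epsilon_\kappa$ and
$\delta\le\sigma\epsilon_j+s_j-1$ for all $j$. The number $\varepsilon_0$ of
\cite{MS} is one such choice. The function $h$ decreases continuously and strictly
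from $\infty$ to $0$, so we may put
\[
t_0=1/h(1),\qquad r_t=h^{-1}(1/t),\qquad R_t=r_t^\sigma,\qquad
\alpha=\alpha_h\wedge1,\qquad\gamma=\alpha\delta/2 .
\]
Then $r_t\le R_t\le1$ for $t\le t_0$, and \eqref{a:scal} holds with $\alpha$ in
place of $\alpha_h$. The constants $c,C$ depend only on
$d,c_J,c_\kappa,\alpha_h,C_h,h,N_0,\delta$.

\subsection{Main results}

\begin{definition}
Let $(s,x)\in\RR\times\Rd$. A \emph{weak fundamental solution with pole $(s,x)$}
is a set function $\mu$ which is a finite signed Borel measure on $I\times\Rd$
for each bounded interval $I$, and which satisfies
\begin{equation}\label{eq:weak}
\iint_{(s,\infty)\times\Rd}(\partial_u+\pL_z)\Phi(u,z)\,\mu(du\,dz)=-\Phi(s,x),
\qquad\Phi\in C_c^\infty(\RR\times\Rd).
\end{equation}
\end{definition}

\begin{theorem}\label{thm:uniq}
Assume $(\mathbf B)$. Two weak fundamental solutions with the same pole $(s,x)$
agree on all Borel subsets of $I\times\Rd$, for each bounded interval
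$I\subset(s,\infty)$.
\end{theorem}

\begin{theorem}\label{thm:exist}
Assume $(\mathbf B)$. There is a Borel function
$p\colon(0,\infty)\times\Rd\times\Rd\to[0,\infty)$ such that, for every $(s,x)$,
the measure $\ind_{u>s}\,p(u-s,x,z)\,du\,dz$ is a weak fundamental solution with
pole $(s,x)$.
\end{theorem}

From now on $p$ is the function defined in \eqref{eq:p}.

\begin{theorem}\label{thm:sem}
Assume $(\mathbf B)$. The operators $P_tf(x)=\int_\Rd p(t,x,y)f(y)\,dy$ form a
strongly continuous semigroup of positive contractions on $C_0$. If $\pA$ denotes
its generator, then
\begin{itemize}
\item[(i)] $P_t1=1$ for $t>0$;
\item[(ii)] $P_t$ maps $B_b$ into $C_b$ for $t>0$;
\item[(iii)] $\pA$ extends $(\pL,C_0^2)$;
\item[(iv)] $\pA$ is the closure of $(\pL,C_c^\infty)$;
\item[(v)] the semigroup is differentiable, that is, $t\mapsto P_tf\in C_0$ is
differentiable on $(0,\infty)$ for every $f\in C_0$.
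\end{itemize}
\end{theorem}

Let $\Upsilon_t(x)=r_t^{-d}\wedge\big(tK(|x|)|x|^{-d}\big)$.

\begin{theorem}\label{thm:point}
Assume $(\mathbf B)$. For all $t\in(0,t_0]$ and $x,y\in\Rd$,
\[
p(t,x,y)\le C\,\Upsilon_t(y-x-tb^y_{r_t}).
\]
\end{theorem}

These statements contain the four main theorems of \cite[Section~2.2]{MS}. The
pointwise bound is proved there under $(\mathbf A^*)$ and a further condition on
the exponents, and with an additional factor comparable to
$1+\sum_jr_t^{s_j-1}(|x-y|^{\epsilon_j}\wedge1)$. By (iv), our density and the one
in \cite{MS} agree for all $t,x$ and almost all $y$. The series expansions of
\cite{MS} belong to its method and have no counterpart here.

\subsection{Example}
The motivating case of \cite{MS} is $b=0$ and $J(z)=|z|^{-d-1}$, with any $\kappa$
satisfying \eqref{a:comp} and \eqref{a:kappa}. Here $h(r)=h(1)/r$, and for $r\le1$
\[
|b^x_r|\le C\log(1/r),\qquad
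|b_r^x-b_r^y|\le C|x-y|^{\epsilon_\kappa}\log(1/r).
\]
After enlarging $c_\kappa$, assumption $(\mathbf B)$ holds with $N_0=1$,
$\epsilon_1=\epsilon_\kappa$ and $\sigma=s_1<1$ close to $1$.
Theorem~\ref{thm:point} gives
$p(t,x,y)\le Ct\,(t+|y-x-tb^y_{r_t}|)^{-d-1}$ for $t\le t_0$.

\section{General approach}\label{sec:gen}

An operator $L$ satisfies the \emph{positive maximum principle} if $Lf(x)\le0$
whenever $f$ is in its domain and $f(x)=\sup f\ge0$. We quote two results.

\smallskip\noindent
\emph{Hille--Yosida--Ray theorem} \cite[Chapter~4, Theorem~2.2]{EK}. Suppose that
a densely defined operator $L$ in $C_0$ satisfies the positive maximum principle,
and that $a-L$ has dense range for some $a>0$. Then $L$ is closable, and its
closure generates a strongly continuous semigroup of positive contractions.

\smallskip\noindent
\emph{Pazy's criterion} \cite[Chapter~2, Theorem~4.9 and Corollary~4.10]{Pa}. A
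strongly continuous contraction semigroup with generator $\pA$ is differentiable
if, for some $a>0$, $\|(a+i\tau-\pA)^{-1}\|\log|\tau|\to0$ as $|\tau|\to\infty$.

\smallskip
Passing to complex-valued functions does not change the norm of an operator on
$C_0$. Let $L\colon C_0^2\to C_0$ be a bounded linear operator satisfying the
positive maximum principle. Let $S_t$, $0<t\le t_0$, be linear contractions on
$C_0$, and consider the following hypotheses, for all $f\in C_0$.
\begin{itemize}
\item[(H1)] The map $t\mapsto S_tf$ is of class $C^1$ from $(0,t_0]$ to $C_0^2$,
and $\|S_tf-f\|\to0$ as $t\to0$.
\item[(H2)] $\|\partial_tS_tf\|\le Ct^{-1-q}\|f\|$, with fixed $C,q>0$.
\item[(H3)] The error $E_tf:=(L-\partial_t)S_tf$ satisfies
$\|E_tf\|\le\omega(t)\|f\|$, with a fixed $\omega\in L^1(0,t_0)$.
\end{itemize}

\begin{proposition}\label{prop:gen}
Assume {\rm(H1)--(H3)}. The closure $\pA$ of $(L,C_c^\infty)$ extends $(L,C_0^2)$
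and generates a differentiable, strongly continuous semigroup $(P_t)$ of positive
contractions on $C_0$. Moreover,
\begin{equation}\label{eq:close}
\|P_t-S_t\|\le\int_0^t\omega(s)\,ds,\qquad 0<t\le t_0 .
\end{equation}
\end{proposition}

\begin{proof}
Choose $a>0$ with $e^{-at_0}+\int_0^{t_0}e^{-at}\omega(t)\,dt\le\frac12$. For
$\lambda=a+i\tau$ put
\[
U_\lambda f=\int_0^{t_0}e^{-\lambda t}S_tf\,dt,\qquad
Q_\lambda f=e^{-\lambda t_0}S_{t_0}f+\int_0^{t_0}e^{-\lambda t}E_tf\,dt,
\]
so that $\|Q_\lambda\|\le\frac12$. Integrating
$(\lambda-L)e^{-\lambda t}S_tf=-\partial_t(e^{-\lambda t}S_tf)-e^{-\lambda t}E_tf$
gives
\begin{equation}\label{eq:res}
(\lambda-L)\int_\varepsilon^{t_0}e^{-\lambda t}S_tf\,dt\longrightarrow
f-Q_\lambda f\qquad\text{as }\varepsilon\to0 .
\end{equation}
Since $I-Q_a$ is onto, $(a-L)C_0^2$ is dense. So the closure $\pA$ of $(L,C_0^2)$
generates a strongly continuous semigroup of positive contractions. As
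$C_c^\infty$ is dense in $C_0^2$, the operator $(L,C_c^\infty)$ has the same
closure. Integrating $\partial_s(P_{t-s}S_sf)=-P_{t-s}E_sf$ over $(0,t)$ gives
\eqref{eq:close}.

Since $\pA$ is closed, \eqref{eq:res} yields
$(\lambda-\pA)U_\lambda=I-Q_\lambda$, whence
$\|(\lambda-\pA)^{-1}\|\le2\|U_\lambda\|$. Split the integral $U_\lambda f$ at
$\varepsilon$ and integrate by parts on $(\varepsilon,t_0)$. By (H2),
$\|U_\lambda\|\le\varepsilon+C|\tau|^{-1}\varepsilon^{-q}$. For large $|\tau|$ we
take $\varepsilon=|\tau|^{-1/(q+1)}$ and get
$\|U_\lambda\|\le C|\tau|^{-1/(q+1)}$. Pazy's criterion applies.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Put $J_w(z)=\kappa(w,z)J(z)$, so that $J_w(z)\asymp\nu(|z|)$. We have
$\pL f(x)=\pL^xf(x)$, and for every $r>0$
\begin{equation}\label{eq:rep}
\pL^wf(x)=b_r^w\cdot\nabla f(x)+\int_\Rd\big(f(x+z)-f(x)
-\ind_{|z|<r}\,z\cdot\nabla f(x)\big)J_w(z)\,dz .
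\end{equation}
Take $r=1$, and note that $b(x)=b_1^x$ is bounded and continuous. It follows that
the operators $\pL^w\colon C_b^2\to C_b$ are bounded uniformly in $w$. By
dominated convergence $\pL$ is bounded from $C_0^2$ to $C_0$, and it clearly
satisfies the positive maximum principle. Also, as $\rho\to\infty$,
\begin{equation}\label{eq:tight}
\sup_w\|\pL^w\chi_\rho\|\le\frac C\rho
+C\int_{|z|\ge1}\Big(1\wedge\frac{|z|}\rho\Big)\nu(|z|)\,dz\longrightarrow0 .
\end{equation}
We use the H\"older conditions in the form
\begin{equation}\label{eq:osc}
\frac{|b_r^v-b_r^w|}{r\,h(r)}+|\kappa(v,z)-\kappa(w,z)|
\le Cr^\delta\Big(1+\frac{|v-w|}{r^\sigma}\Big),\qquad r\le1,\quad v,w,z\in\Rd .
\end{equation}
For $|v-w|\le r^\sigma$ this follows from \eqref{a:kappa}, \eqref{a:bH} and the
choice of $\delta$. In general, cut the segment from $v$ to $w$ into at most
$1+|v-w|r^{-\sigma}$ pieces of length at most $r^\sigma$.

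The next two lemmas are proved in Appendices~\ref{app:scale} and~\ref{app:frozen}.

\begin{lemma}\label{lem:scale}
Let $0<s\le t\le t_0$.
\begin{itemize}
\item[(a)] $c(s/t)^{1/\alpha}\le r_s/r_t\le(s/t)^{1/2}$. Hence
$\int_0^tu^{-1}r_u^\beta\,du\le2\beta^{-1}r_t^\beta$ for $\beta>0$.
\item[(b)] $h(r)=2\int_r^\infty K(\rho)\rho^{-1}d\rho$ for $r>0$, and
$K\le h\le CK$ on $(0,1]$. The function $t\mapsto r_t$ is of class $C^1$, and
$0<r_t'\le Cr_t/t$.
\item[(c)] If $r=r_t$ and $1\le N\le1/r$, then
$\displaystyle\int_{|z|\ge r}\Big(1\wedge\frac{|z|}{Nr}\Big)\nu(|z|)\,dz
\le CN^{-\alpha/2}t^{-1}$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:frozen}
Let $0<t\le t_0$, $v,w\in\Rd$ and $f\in B_b$.
\begin{itemize}
\item[(a)] $P_t^w$ is the convolution with a probability density bounded by
$Cr_t^{-d}$, and $\|\nabla^kP^w_tf\|\le C_kr_t^{-k}\|f\|$ for every $k\ge0$.
\item[(b)] The map $w\mapsto P^w_tf\in C_b$ is continuous, and
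\[
t\|(\pL^v-\pL^w)P_t^wf\|+\|(P^v_t-P^w_t)f\|+r_t\|\nabla(P^v_t-P^w_t)f\|
\le Cr_t^\delta\Big(1+\frac{|v-w|}{R_t}\Big)\|f\| .
\]
\end{itemize}
\end{lemma}

\subsection{Zero order approximation and error term}
Define $S_t$ on $B_b$ by \eqref{eq:S}, for $0<t\le t_0$. It is given by a Markov
kernel. Write $\phi_w(x)=\varphi_{R_t}(x-w)$, leaving out the variable $t$. By
Lemma~\ref{lem:scale}(b) we have $0<R_t'\le CR_t/t$, and therefore
\begin{equation}\label{eq:phi}
t|\partial_t\phi_w(x)|+R_t|\nabla\phi_w(x)|+R_t^2|\nabla^2\phi_w(x)|
\le CR_t^{-d}\,\ind_{|x-w|\le R_t}.
\end{equation}

\begin{lemma}\label{lem:reg}
The operators $S_t$ map $B_b$ into $C_b$ and satisfy {\rm(H1)} and {\rm(H2)}.
\end{lemma}

\begin{proof}
Let $f\in B_b$. By Lemma~\ref{lem:frozen}(a), each derivative
$\partial_t^i\nabla^kP_t^wf=(\pL^w)^i\nabla^kP^w_tf$ is bounded, uniformly in $w$
and locally uniformly in $t$. So we may differentiate under the integral in
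\eqref{eq:S}, and $t\mapsto S_tf$ is of class $C^1$ with values in $C_b^3$. By
\eqref{eq:phi}, $\|\partial_tS_tf\|\le C(t^{-1}+r_t^{-2})\|f\|$. This gives (H2),
because $r_t\ge ct^{1/\alpha}$.

For $f\in C_0^2$ we have $\|P_t^wf-f\|\le t\|\pL^wf\|$. Hence $\|S_tf-f\|\to0$,
first for such $f$ and then, by density, for $f\in C_0$. Taking $f=\chi_\rho$ and
using \eqref{eq:tight}, we see that the convolution kernels of $P^w_t$,
$w\in\Rd$, form a tight family. So if $f\in C_0$, then $P_t^wf$ vanishes at
infinity uniformly in $w$, and $S_tf\in C_0\cap C_b^3\subset C_0^2$.
\end{proof}

The following lemma is the heart of the paper.

\begin{lemma}\label{lem:error}
For $0<t\le t_0$ and $f\in B_b$ we have
$\|(\pL-\partial_t)S_tf\|\le Ct^{-1}r_t^\gamma\|f\|$.
\end{lemma}

\begin{proof}
Let $\|f\|\le1$, $r=r_t$ and $R=R_t$. Fix $x\in\Rd$ and put
$\Delta_w=(P_t^w-P^x_t)f$. Since $\int\phi_w\,dw\equiv1$,
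\[
S_tf=P_t^xf+\int_\Rd\phi_w\Delta_w\,dw .
\]
We apply $\pL^x-\partial_t$ and evaluate at $x$. This operator annihilates
$P^x_tf$ and maps $\Delta_w$ to $(\pL^x-\pL^w)P_t^wf$. By \eqref{eq:rep} and the
product rule,
\begin{align*}
(\pL-\partial_t)S_tf(x)
&=\int\phi_w(x)\,(\pL^x-\pL^w)P_t^wf(x)\,dw
+\int\Delta_w(x)\,(b_r^x\cdot\nabla-\partial_t)\phi_w(x)\,dw\\
&\quad+\iint\Gamma_w(z)\,dw\,J_x(z)\,dz,
\end{align*}
where
\[
\Gamma_w(z)=\big(\phi_w(x+z)-\phi_w(x)\big)\Delta_w(x+z)
-\ind_{|z|<r}\,z\cdot\nabla\phi_w(x)\,\Delta_w(x).
\]
Only $|w-x|\le R$ contributes to the first two integrals. The first is at most
$Cr^\delta/t$ in modulus, by Lemma~\ref{lem:frozen}(b). So is the second, by the
same lemma, \eqref{eq:phi} and the bound $|b^x_r|\le CR/t$ from \eqref{a:b}. This
is the reason for the choice $R=r^\sigma$.

Let $|z|<r$. Then $\Gamma_w(z)=0$ unless $|w-x|\le2R$, and
\begin{align*}
\Gamma_w(z)&=\big(\phi_w(x+z)-\phi_w(x)\big)\big(\Delta_w(x+z)-\Delta_w(x)\big)\\
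&\quad+\big(\phi_w(x+z)-\phi_w(x)-z\cdot\nabla\phi_w(x)\big)\Delta_w(x).
\end{align*}
As $R\ge r$, \eqref{eq:phi} and Lemma~\ref{lem:frozen}(b) give
$\int|\Gamma_w(z)|\,dw\le Cr^\delta|z|^2/r^2$. These $z$ contribute at most
$Cr^\delta K(r)\le Cr^\delta/t$.

Let $|z|\ge r$. Then $\Gamma_w(z)=0$ unless $|w-x|\le R+|z|$. In that case
$\|\Delta_w\|\le Cr^\delta|z|/r$ by Lemma~\ref{lem:frozen}(b), and always
$\|\Delta_w\|\le2$. Since $\int|\phi_w(x+z)-\phi_w(x)|\,dw\le2$, we get
$\int|\Gamma_w(z)|\,dw\le C(1\wedge r^{\delta-1}|z|)$. By
Lemma~\ref{lem:scale}(c) with $N=r^{-\delta}$, these $z$ contribute at most
$Cr^\gamma/t$. Finally, $r^\delta\le r^\gamma$.
\end{proof}

By Lemma~\ref{lem:scale}(a), hypothesis (H3) holds with
$\omega(t)=Ct^{-1}r_t^\gamma$. From now on $(P_t)$ and $\pA$ are the semigroup and
the generator given by Proposition~\ref{prop:gen} for $L=\pL$.

\subsection{Integral kernels}
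By the Riesz theorem $P_t$ is given by a sub-Markov kernel $P_t(x,dy)$, and in
this way the semigroup extends to $B_b$. The total variation of a measure equals
its norm as a functional on $C_0$. So \eqref{eq:close} yields, for $f\in B_b$ and
$t\le t_0$,
\begin{equation}\label{eq:TV}
\|P_tf-S_tf\|\le Cr_t^\gamma\|f\| .
\end{equation}
Let $t>0$ and let $Z$ be a Borel set of Lebesgue measure zero. Then
$S_s\ind_Z=0$ by Lemma~\ref{lem:frozen}(a), and so
$P_t\ind_Z=P_{t-s}(P_s-S_s)\ind_Z\le Cr_s^\gamma\to0$ as $s\to0$. Thus
$P_t(x,\cdot)$ is absolutely continuous. By the Lebesgue differentiation theorem
it has the density
\begin{equation}\label{eq:p}
p(t,x,y):=\liminf_{n\to\infty}P_t\big[\varphi_{1/n}(\cdot-y)\big](x),
\end{equation}
where an infinite value is replaced by $0$. Each term of the sequence is
continuous in $(t,x,y)$, so $p$ is a Borel function.

\subsection{Uniqueness}
We use the standard duality argument, which is available because $C_c^\infty$ is
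a core for $\pA$.

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
Let $\mu$ be the difference of the two solutions. Take $T>s$,
$\theta\in C_c^\infty((s,T))$ and $\xi\in C_c^\infty$, and put
\[
F(u)=-\int_0^\infty\theta(u+v)P_v\xi\,dv,\qquad s\le u\le T .
\]
This is a $C^1$ function with values in the domain of $\pA$, equipped with the
graph norm. It vanishes near $T$, and
\[
F'(u)+\pA F(u)=-\int_0^\infty\partial_v\big(\theta(u+v)P_v\xi\big)\,dv
=\theta(u)\xi .
\]
By the core property and a partition of unity in $u$, we can approximate $F'$ in
the graph norm, uniformly on $[s,T]$, by finite sums $\sum_i\theta_i(u)f_i$ with
$\theta_i\in C_c^\infty((-\infty,T))$ and $f_i\in C_c^\infty$. The functions
$\Phi(u,z)=-\sum_if_i(z)\int_u^T\theta_i(v)\,dv$, cut off smoothly in $\{u<s\}$,
are admissible in \eqref{eq:weak}. They vanish for $u\ge T$, and
$(\partial_u+\pL_z)\Phi\to\theta(u)\xi(z)$ uniformly on $[s,T]\times\Rd$. Hence
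$\iint\theta(u)\xi(z)\,\mu(du\,dz)=0$. Such products span a dense subspace of
$C_0((s,T)\times\Rd)$, so $\mu$ vanishes on $(s,T)\times\Rd$, for every $T>s$.
\end{proof}

\subsection{Existence and properties}

\begin{proof}[Proof of Theorem~\ref{thm:sem}]
Only (i) and (ii) are not contained in Proposition~\ref{prop:gen}. By
\eqref{eq:tight}, $\|P_t\chi_\rho-\chi_\rho\|\le t\|\pL\chi_\rho\|\to0$ as
$\rho\to\infty$, which gives (i). If $f\in B_b$, then by \eqref{eq:TV} the function
$P_tf=P_sP_{t-s}f$ is the uniform limit, as $s\to0$, of the continuous functions
$S_sP_{t-s}f$. This gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
For $\Phi\in C_c^\infty(\RR\times\Rd)$ we have
\[
\partial_u\big[P_{u-s}\Phi(u,\cdot)\big]
=P_{u-s}\big[(\partial_u+\pL)\Phi(u,\cdot)\big].
\]
Evaluating at $x$ and integrating over $u>s$ gives \eqref{eq:weak}.
\end{proof}

\subsection{Pointwise estimates}
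Averaging the bound of Lemma~\ref{lem:frozen}(b) over $v$ and using
\eqref{eq:TV}, we get for $t\le t_0$ and $f\in B_b$
\begin{equation}\label{eq:cmp}
|P_tf(x)-P^w_tf(x)|\le Cr_t^\gamma\Big(1+\frac{|x-w|}{R_t}\Big)\|f\| .
\end{equation}
Theorem~\ref{thm:point} will follow from \eqref{eq:cmp} and the maximum principle.

Put $g(\rho)=K(\rho)\rho^{-d}=\int_{|z|<1}|z|^2\nu(\rho|z|)\,dz$. Then $g$ is
continuous and non-increasing, $\rho^{d+2}g(\rho)$ is non-decreasing, and
$\nu\le Cg$. By Lemma~\ref{lem:scale}(b), for $\rho>0$ and $t\le t_0$,
\begin{equation}\label{eq:g}
\int_{|x|>\rho}g(|x|)\,dx=Ch(\rho),\qquad tg(r_t)\asymp r_t^{-d},\qquad
\Upsilon_t(x)\asymp tg(r_t+|x|).
\end{equation}
Let $G(\rho)=\int g(\rho\lambda)\eta(\lambda)\,d\lambda
=\rho^{-1}\int g(s)\eta(s/\rho)\,ds$, with a fixed probability density
$\eta\in C_c^\infty((1,2))$. Then $G$ is smooth, $G\asymp g$, and
$\rho|G'(\rho)|+\rho^2|G''(\rho)|\le CG(\rho)$. We begin with a rough bound.

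\begin{lemma}\label{lem:V}
Let $y\in\Rd$ and $V(x)=G\big(\sqrt{1+|x-y|^2}\big)$. Then $\|V\|_1\le C$ and
$P_tV\le e^{Ct}V$ for $t\ge0$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:g}. We have $V\in C_0^2$ and
$|\nabla V|+|\nabla^2V|\le CV$. With $\rho=\sqrt{1+|x-y|^2}$ we also have
$V(x+z)\le CV(x)$ for $|z|\le\rho/2$. So \eqref{eq:rep} with $r=\frac12$ gives
$\pL V(x)\le CV(x)+C\nu(\rho/2)\|V\|_1\le CV(x)$. Hence
$\partial_tP_tV=P_t\pL V\le CP_tV$, and Gronwall's lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
Fix $y\in\Rd$ and $0<\tau<T\le t_0$. For $t\in[\tau,T]$ put
\[
f=\varphi_{r_\tau}(\cdot-y),\qquad u_t=P_{t-\tau}f,\qquad
y_t=y-\int_\tau^tb^y_{r_s}\,ds,\qquad m=\sup_{\tau\le t\le T}\|u_t\|_1 .
\]
By Lemma~\ref{lem:V}, $1\le m<\infty$. By \eqref{a:b} and
Lemma~\ref{lem:scale}(a), $|y_t-y|\le CR_t$. We bound $u_t$ in terms of $m$, and
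then we bound $m$. The constants in Steps 1--3 do not depend on $y,\tau,T$. We
decrease $T$ finitely many times, independently of $y$ and $\tau$.

\smallskip\noindent
\emph{Step 1: $\|u_t\|\le Cmr_t^{-d}$.}
Let $M=\sup_{\tau\le t\le T}r_t^d\|u_t\|$, which is finite. Recall that
$r_{t/2}\asymp r_t$. If $t\le2\tau$, then $\|u_t\|\le\|f\|\le Cr_t^{-d}$. If
$t>2\tau$, then $u_t=P_{t/2}u_{t/2}$. So \eqref{eq:cmp} with $w=x$ and
Lemma~\ref{lem:frozen}(a) give
$\|u_t\|\le Cmr_t^{-d}+Cr_t^\gamma\|u_{t/2}\|$. Thus $M\le Cm+Cr_T^\gamma M$, and
$M\le Cm$ if $T$ is small.

\smallskip\noindent
\emph{Step 2: $u_t(x)\le Cm\,t\,g(|x-y_t|)$.}
Let $N\ge4$ be a large constant, let $T$ be so small that $Nr_T\le1$, and put
\[
W(t,x)=N^{d+3}m\,t\,G(|x-y_t|),\qquad\text{with }G(0)=G(0+)=\infty .
\]
We show that $u_t(x)\le W(t,x)$. Suppose not. As $u_t$ vanishes at infinity
uniformly in $t$, the difference $u_t(x)-W(t,x)$ attains a maximum
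$\varepsilon>0$ at some $(t,x)\in[\tau,T]\times\Rd$. Write $r=r_t$,
$\rho=|x-y_t|$ and $W_0=W(t,x)$. If $\rho\le Nr$, then $W_0\ge cNmr^{-d}$ by
\eqref{eq:g}, which contradicts Step 1 for large $N$. So $\rho>Nr$. It follows that
$t>\tau$, because $u_\tau$ vanishes outside $B(y_\tau,r_\tau)$.

Let $\psi\ge0$ be a mollification of $u_t$ with $\|\psi-u_t\|\le\varepsilon$. Note
that $\|\psi\|_1\le m$. Put
\[
H=\zeta\,W(t,\cdot)+(1-\zeta)\psi\in C_0^2,\qquad\text{where }
\zeta=\chi_{\rho/4}(\cdot-x).
\]
Then $u_t-H\le\varepsilon$, with equality at $x$. As the semigroup is Markovian,
$\pA(u_t-H)(x)\le0$. Comparing also the left derivatives in time at the maximum, we
get
\begin{equation}\label{eq:touch}
\frac{W_0}t+b_r^y\cdot\nabla H(x)=\partial_tW(t,x)\le\partial_tu_t(x)
=\pA u_t(x)\le\pL H(x).
\end{equation}
We expand $\pL H(x)$ by \eqref{eq:rep}. On $B(x,\rho/2)$ we have
$|\nabla^kW(t,\cdot)|\le C\rho^{-k}W_0$ for $k=0,1,2$. Hence
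\[
H(x+z)-H(x)-\ind_{|z|<r}\,z\cdot\nabla H(x)\le
\begin{cases}
CW_0|z|^2/\rho^2,&|z|<r,\\
CW_0\big(1\wedge\frac{|z|}{\rho}\big)+\ind_{|z|\ge\rho/4}\,\psi(x+z),&|z|\ge r.
\end{cases}
\]
By $\rho>Nr$ and Lemma~\ref{lem:scale}(c), the integral in \eqref{eq:rep} is at
most
\[
CN^{-\alpha/2}W_0/t+C\nu(\rho/4)\,m\le CN^{-\alpha/2}W_0/t,
\]
where we used $\nu(\rho/4)\le CG(\rho)$. Since $|x-y|\le\rho+CR_t$,
\eqref{eq:osc} gives $|b^x_r-b^y_r|\le Cr^\delta\rho/t$, and so
$|(b^x_r-b^y_r)\cdot\nabla H(x)|\le Cr^\delta W_0/t$. Now \eqref{eq:touch} yields
$1\le C(N^{-\alpha/2}+r_T^\delta)$, with $C$ independent of $N$. This is false if
we choose $N$ large and then $T$ small.

\smallskip\noindent
\emph{Step 3: $m\le C$.}
Let $1\le\ell\le1/r_t$ and $B=B(y_t,\ell r_t)$. By Step 2, \eqref{eq:g} and
\eqref{a:scal},
\[
\int_{\Rd\setminus B}u_t(x)\,dx\le Cm\,t\,h(\ell r_t)\le Cm\ell^{-\alpha}.
\]
If $t\le2\tau$, then $\int_Bu_t\le C\ell^d$. Taking for $\ell$ a large constant,
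which is allowed for small $T$, we get $\|u_t\|_1\le C+m/4$.

If $t>2\tau$, take $\ell=r_t^{-\gamma/(d+2)}$. For $x\in B$ we have
$|x-y|\le C\ell R_{t/2}$. So \eqref{eq:cmp} with $w=y$ and Step 1 give
$u_t(x)\le P^y_{t/2}u_{t/2}(x)+Cm\ell r_t^{\gamma-d}$. The convolution $P^y_{t/2}$
preserves integrals. Therefore, with $\beta=\alpha\gamma/(d+2)$,
\[
\|u_t\|_1\le\|u_{t/2}\|_1+Cm\big(\ell^{d+1}r_t^\gamma+\ell^{-\alpha}\big)
\le\|u_{t/2}\|_1+Cmr_t^\beta .
\]
We halve $t$ until it lies in $[\tau,2\tau]$. By Lemma~\ref{lem:scale}(a) the
errors are dominated by a geometric series, so $m\le C+m/4+Cmr_T^\beta$. For small
$T$ this gives $m\le C$.

\smallskip\noindent
\emph{Step 4.}
Now $T$ is fixed. By Steps 1--3 and \eqref{eq:g},
$u_t(x)\le Ct\,g(r_t+|x-y_t|)$ for $t\in[\tau,T]$. Let $t<T$. We use
$P_tf=u_{t+\tau}$ in \eqref{eq:p}, with $r_\tau=1/n\to0$, and obtain
\[
p(t,x,y)\le Ct\,g\Big(r_t+\Big|y-x-\int_0^tb^y_{r_s}\,ds\Big|\Big).
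\]
By Fubini's theorem and $\nu(\rho)\le Ch(\rho)\rho^{-d}$,
\[
\int_0^t|b^y_{r_s}-b^y_{r_t}|\,ds
\le C\int_0^t\int_{r_s\le|z|<r_t}|z|\,\nu(|z|)\,dz\,ds
=C\int_{|z|<r_t}\frac{|z|\,\nu(|z|)}{h(|z|)}\,dz\le Cr_t .
\]
So we may replace $\int_0^tb^y_{r_s}\,ds$ by $tb^y_{r_t}$ at the cost of a constant,
and \eqref{eq:g} gives the claim.

Finally, let $T\le t\le t_0$. We have $u_T\le CV$, so
$P_tf=P_{t+\tau-T}u_T\le CV$ by Lemma~\ref{lem:V}. Hence
$p(t,x,y)\le CV(x)\le C\Upsilon_t(y-x-tb^y_{r_t})$, by \eqref{eq:g} and the bounds
$t\ge T$, $r_t\le1$ and $t|b^y_{r_t}|\le C$.
\end{proof}

\appendix

\section{The scale function}\label{app:scale}

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
(a) The lower bound is \eqref{a:scal} with $r=r_t$ and $\lambda=r_s/r_t$. The upper
bound holds because $r^2h(r)$ is non-decreasing.

(b) The formula for $h$ is Fubini's theorem, and $K\le h$ is clear. Let $r\le1$ and
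$\lambda=(2C_h)^{-1/\alpha}$. The integrands defining $h(\lambda r)$ and $h(r)$
agree for $|z|\ge r$, so \eqref{a:scal} gives
\[
2h(r)\le h(\lambda r)\le h(r)+\lambda^{-2}K(r).
\]
Thus $h(r)\le CK(r)$. As $K$ is continuous and positive, we may differentiate
$h(r_t)=1/t$, and $r_t'=r_t/(2t^2K(r_t))\le Cr_t/t$.

(c) Split the integral at $|z|=\sqrt N\,r$. It is at most
$N^{-1/2}h(r)+h(\sqrt N\,r)$, and $h(\sqrt N\,r)\le C_hN^{-\alpha/2}h(r)$ by
\eqref{a:scal}.
\end{proof}

\section{Semigroups with frozen coefficients}\label{app:frozen}

We use the L\'evy--Khintchine formula and the following basic facts, see
\cite{Sa}. On $C_b^\infty$ the operators $P^w_t$, $\pL^v$ and $\nabla$ commute
with one another, for all values of the parameters, and
$\partial_tP_t^wf=\pL^wP^w_tf$.

\begin{proof}[Proof of Lemma~\ref{lem:frozen}]
Let $r=r_t$ and $c_0=(c_Jc_\kappa)^{-1}$. Let $\pi_t$ be the symmetric infinitely
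divisible law with L\'evy measure $c_0t\,\ind_{|z|<r}\,\nu(|z|)\,dz$ and no
Gaussian part. Its image under $z\mapsto z/r$ has the characteristic function
$e^{-\Psi_t}$, where
\[
\Psi_t(\xi)=c_0t\int_{|z|<r}\big(1-\cos(\xi\cdot z/r)\big)\nu(|z|)\,dz .
\]
Since $tK(r)\le1$, we have $|\nabla\Psi_t(\xi)|\le|\xi|$, and all partial
derivatives of higher order are bounded by $1$. For $|\xi|\ge1$ we keep only
$|z|<r/|\xi|$ in the integral. Rotation invariance, Lemma~\ref{lem:scale}(b) and
\eqref{a:scal} give
\[
\Psi_t(\xi)\ge ctK(r/|\xi|)\ge ct\,h(r/|\xi|)\ge c|\xi|^\alpha .
\]
So the functions $e^{-\Psi_t}$, $t\le t_0$, form a bounded set in the Schwartz
space, and so do their inverse Fourier transforms. Scaling back, $\pi_t$ has a
density $q_t$ with $\|q_t\|\le Cr^{-d}$ and $\|\nabla^kq_t\|_1\le C_kr^{-k}$.

For $0\le s\le t$, the operator $P^v_sP^w_{t-s}$ corresponds to an infinitely
divisible law with L\'evy density $sJ_v(z)+(t-s)J_w(z)\ge c_0t\,\nu(|z|)$. This law
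is therefore the convolution of $\pi_t$ with a probability measure. So it has a
density bounded by $Cr^{-d}$, and
\begin{equation}\label{eq:grad}
\|\nabla^kP_s^vP^w_{t-s}f\|\le C_kr^{-k}\|f\| .
\end{equation}
The case $s=0$ is (a).

By \eqref{eq:rep}, \eqref{eq:osc} and Taylor's formula, for $F\in C_b^2$,
\begin{equation}\label{eq:diff}
t\|(\pL^v-\pL^w)F\|\le Cr^\delta\Big(1+\frac{|v-w|}{R_t}\Big)
\big(\|F\|+r\|\nabla F\|+r^2\|\nabla^2F\|\big).
\end{equation}
Near each $s\in[0,t]$, the product $P^v_sP^w_{t-s}$ contains one of the smoothing
factors $P^v_{t/3}$, $P^w_{t/3}$. We may thus differentiate $P^v_sP^w_{t-s}f$ in
$s$, and we obtain
\begin{equation}\label{eq:duh}
P^v_tf-P^w_tf=\int_0^t(\pL^v-\pL^w)P^v_sP^w_{t-s}f\,ds .
\end{equation}
Apply \eqref{eq:diff} to $F=P_s^vP^w_{t-s}f$ and to its first derivatives. Together
with \eqref{eq:grad} and \eqref{eq:duh}, this gives the inequality in (b). The
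continuity in $w$ also follows from \eqref{eq:duh}, because the norm of
$\pL^v-\pL^w\colon C_b^2\to C_b$ tends to $0$ as $v\to w$, by \eqref{a:kappa} and
\eqref{a:bH}.
\end{proof}

\end{document}
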